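\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb{R}}

\title{A direct proof of $C^{1,1}$ regularity\\ for the semilinear Poisson equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the interior $C^{1,1}$ estimates of Indrei, Minne and Nurbekyan for
\begin{equation}\label{pro}
\Delta u=f(x,u)\quad\text{in } B_1\subset\RR^n .
\end{equation}
When $f$ is Dini continuous in $u$ and has a $C^{1,1}$ Newtonian potential in $x$, the estimate follows from one integration by parts, without iteration. The two-phase and no-sign problems are treated as well.
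\end{abstract}

\section{Introduction}

If $f$ is bounded, a weak solution of \eqref{pro} has second derivatives in $L^p_{\rm loc}$ for every finite $p$, but they need not be bounded. Indrei, Minne and Nurbekyan \cite{IMN} gave conditions on $f$, covering both continuous nonlinearities and obstacle-type problems, under which they are. This note reproves their four theorems under the same hypotheses.

\subsection{The classical theory}

For $f=f(x)$, interior $C^{1,1}$ regularity is a property of the Newtonian potential of $f$, and Dini continuity is sufficient \cite{GT}. For $f=f(x,u)$, Shahgholian \cite{S03} obtained it from the Alt--Caffarelli--Friedman formula when $f$ is Lipschitz in $x$ and $\partial_uf\ge -C$. Continuity of $f=f(u)$ is not enough, by an example of Koch and Nadirashvili \cite{KN}.

Assumption \textbf{A}, stated in \S\ref{sec:gen}, asks for a Dini modulus in $u$ and a $C^{1,1}$ Newtonian potential in $x$, each uniform in the other variable. The main result is the following.

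\begin{thm}[{\cite[Theorem 1.1]{IMN}}]\label{main}
Under assumption \textbf{A}, every weak solution of \eqref{pro} belongs to $C^{1,1}(B_{1/2})$.
\end{thm}

The proof in \cite{IMN} controls a projection of $u$ onto harmonic quadratic polynomials, following \cite{ASW,ALS}. It uses the BMO estimate for $D^2u$, an $r^2\log(1/r)$ growth bound, and a summation over dyadic scales. A second proof, by approximation and iteration, is contained in Liang's work on operators in nondivergence form \cite{Liang}.

We keep one idea from \cite{IMN}: near a point $y$, subtract from $u$ the potential of $f(\cdot,u(y))$. Everything else is replaced by an exact formula. If $H_y(w,r)$ is the trace-free part of the mean of $D^2w$ over $B_r(y)$, and $N$ is the fundamental solution, then
\[
H_y(w,r)-H_y(w,R)=\int_{r<|z|<R}D^2N(z)\,\Delta w(y+z)\,dz .
\]
After the subtraction, the right-hand side is bounded by the Dini integral. The complete proof consists of Lemma \ref{identity} and the paragraph that proves Theorem \ref{main} in \S\ref{sec:gen}.

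The formula is a local version of a known consequence of Newton's theorem: a truncated second order Riesz transform is a ball average of the full transform (see Mateu, Orobitg and Verdera \cite{MOV}). A related differential identity, for a projection on spheres, is used for the two-phase problem in \cite[Lemma 2.10]{IMN}.

\subsection{Discontinuous nonlinearities: the free boundary theory}

Let $g_1,g_2$ be bounded and continuous, and let
\begin{equation}\label{jump}
f(x,u)=g_1(x,u)\chi_{\{u>0\}}+g_2(x,u)\chi_{\{u<0\}} .
\end{equation}
A negative jump can destroy $C^{1,1}$ regularity \cite{AW}, so one imposes a sign.

\medskip\noindent
\textbf{Assumption B.} There is $\sigma_0>0$ such that $g_1(\cdot,0)-g_2(\cdot,0)\ge\sigma_0$ in $B_1$.
\medskip

Write $\Gamma=B_1\cap\partial\{u\ne0\}$, $\Gamma^0=\Gamma\cap\{\nabla u=0\}$ and $\Gamma^1=\Gamma\setminus\Gamma^0$.

\begin{thm}[{\cite[Theorem 1.2]{IMN}}]\label{AB}
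If $g_1,g_2$ satisfy \textbf{A} and \textbf{B}, every solution of \eqref{pro}, \eqref{jump} is $C^{1,1}$ on compact subsets of $B_{1/2}\setminus\overline{\Gamma^1}$.
\end{thm}

Assumption \textbf{C}, stated in \S\ref{sec:two}, supplies an estimate near points of $\Gamma^1$.

\begin{thm}[{\cite[Theorem 1.3]{IMN}}]\label{ABC}
If in addition \textbf{C} holds and $0\in\Gamma^0$, then $u\in C^{1,1}(B_{\rho_0})$ for some $\rho_0>0$.
\end{thm}

Earlier results cover constant \cite{U}, Lipschitz \cite{S03} and H\"older \cite{LSE} coefficients. As in \cite{IMN}, we show that the quadratic part of $u$ is monotone in the radius when it is large. There this is proved by a compactness argument; here it follows from a pointwise inequality on each sphere. We also show that \textbf{C} need not be assumed when the $g_i$ are Dini continuous in both variables.

The last result concerns the no-sign obstacle problem
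\begin{equation}\label{nosign}
\Delta u=g(x,u)\chi_{\{u\neq0\}} .
\end{equation}

\begin{thm}[{\cite[Theorem 1.4]{IMN}}]\label{thm:nosign}
If $g$ satisfies \textbf{A}, every solution of \eqref{nosign} belongs to $C^{1,1}(B_{1/2})$.
\end{thm}

For $g=g(x)$ this is due to Andersson, Lindgren and Shahgholian \cite{ALS}, and \cite{IMN} sketches the extension. We use the observation of \cite{ALS} (see also \cite{FS}) that a large mean Hessian forces $\{u=0\}$ to have small density. We insert it in a Campanato iteration, in the spirit of Chipot and Evans \cite{CE}. The argument is the same at every point, so no growth estimate at the free boundary is needed.

\section{Technical tools}

Let $n\ge2$. As in \cite{IMN}, $f$ is bounded throughout. Matrices carry the Euclidean norm. We normalize $\Delta N=\delta_0$, so that, with $\xi=z/|z|$,
\[
\nabla N(z)=\frac{z}{n|B_1||z|^n},\qquad
K(z):=D^2N(z)=\frac{I-n\,\xi\otimes\xi}{n|B_1||z|^n},\qquad
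|K(z)|\le\frac{1}{|B_1||z|^n}.
\]

We use two textbook facts \cite[Lemma 4.1 and Theorem 9.9]{GT}. The potential of a bounded, compactly supported function is $C^1$. If $\phi\in L^2$ has compact support, then $N*\phi\in W^{2,2}_{\rm loc}$ and $\|D^2(N*\phi)\|_{L^2(\RR^n)}=\|\phi\|_{L^2}$.

A weak solution $u$ differs locally from such a potential by a harmonic function, so $u\in C^1(B_1)\cap W^{2,2}_{\rm loc}(B_1)$. Put $M=\sup_{B_{7/8}}|u|$ and $F=\chi_{B_{7/8}}f(\cdot,u)$. Then $h=u-N*F$ is bounded and harmonic in $B_{7/8}$, and there is $L=L(n,M,\|f\|_\infty)\ge1$ with
\begin{equation}\label{basic}
\|\nabla u\|_{L^\infty(B_{3/4})}+\|D^2u\|_{L^2(B_{3/4})}+\|D^2h\|_{L^\infty(B_{3/4})}\le L .
\end{equation}
Constants $C$ may depend on $n$, $M$ and $f$, but never on the center or radius of a ball.

For $w\in W^{2,2}(B_r(y))$ define
\[
H_y(w,r)=\fint_{B_r(y)}\Big(D^2w-\frac{\Delta w}{n}I\Big)dx .
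\]
This is the Hessian of the projection used in \cite{ALS,IMN}. Clearly $|H_y(w,r)|\le\fint_{B_r(y)}|D^2w|$. In particular $|H_y(u,r)|\le L|B_r|^{-1/2}$ if $B_r(y)\subset B_{3/4}$. At every Lebesgue point $y$ of $D^2u$,
\begin{equation}\label{leb}
|D^2u(y)|\le\lim_{r\to0}|H_y(u,r)|+\|f\|_\infty .
\end{equation}

\begin{lem}\label{identity}
If $w\in W^{2,2}(B_R(y))$ and $0<r<R$, then
\begin{equation}\label{id}
H_y(w,r)-H_y(w,R)=\int_{r<|z|<R}K(z)\,\Delta w(y+z)\,dz .
\end{equation}
\end{lem}

\begin{proof}
Take $y=0$. By density we may assume that $w\in C^\infty(\overline{B_R})$. Let $N_r$ be equal to $N$ outside $B_r$ and to $|z|^2/(2n|B_r|)+c_r$ in $B_r$, where $c_r$ makes $N_r$ continuous. The gradients also agree on $\partial B_r$. Hence $\psi=N_r-N_R$ is $C^{1,1}$ in $\RR^n$, vanishes outside $B_R$, and satisfies
\[
\Delta\psi=\frac{\chi_{B_r}}{|B_r|}-\frac{\chi_{B_R}}{|B_R|},\qquad
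D^2\psi=K\chi_{B_R\setminus B_r}+\frac{\Delta\psi}{n}I .
\]
Integration by parts gives $\int\Delta\psi\,D^2w=\int\psi\,D^2\Delta w=\int D^2\psi\,\Delta w$, which is \eqref{id}.
\end{proof}

The other two lemmas are needed only in \S\ref{sec:disc}. The first is a form of \cite[Lemma 2.2]{IMN}. We prove it by expanding the kernel, much as in the key lemma of \cite{KS}.

\begin{lem}\label{taylor}
If $u$ solves \eqref{pro}, $y\in B_{5/8}$, $0<r\le1/8$ and $|x|\le r$, then
\[
\big|u(y+x)-u(y)-x\cdot\nabla u(y)-\tfrac12\,x\cdot H_y(u,r)x\big|\le Cr^2 .
\]
\end{lem}

\begin{proof}
By \eqref{id} with $R=1/8$, the matrix $T=\int_{|z|>r}K(z)F(y+z)\,dz$ satisfies $|H_y(u,r)-T|\le C$. By \eqref{basic}, we may therefore replace $H_y(u,r)$ by $T$ and $u$ by $N*F$. The expression to be estimated becomes $\int G_r(x,z)F(y+z)\,dz$, where
\[
G_r(x,z)=N(z-x)-N(z)+x\cdot\nabla N(z)-\tfrac12\chi_{\{|z|>r\}}\,x\cdot K(z)x .
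\]
For $|x|\le1$ we have $\int_{B_2}|G_1(x,z)|\,dz\le C$, and Taylor's formula gives $|G_1(x,z)|\le C|z|^{-n-1}$ for $|z|\ge2$. Since $G_r(x,z)=r^{2-n}G_1(x/r,z/r)$, also when $n=2$, it follows that $\int|G_r(x,z)|\,dz\le Cr^2$ for $|x|\le r$.
\end{proof}

The second is the usual Campanato decay estimate for
\[
E_y(w,r)=\Big(\fint_{B_r(y)}|D^2w-H_y(w,r)|^2\Big)^{1/2}.
\]

\begin{lem}\label{excess}
There are $\tau\in(0,1/2)$ and $C_n$, depending only on $n$, such that for $w\in W^{2,2}(B_r(y))$,
\[
E_y(w,\tau r)\le\tfrac14E_y(w,r)+C_n\Big(\fint_{B_r(y)}|\Delta w|^2\Big)^{1/2},
\qquad
|H_y(w,\tau r)-H_y(w,r)|\le\tau^{-n/2}E_y(w,r).
\]
\end{lem}

\begin{proof}
The second inequality is Cauchy--Schwarz. For the first, take $y=0$, $r=1$, and let $p=N*(\chi_{B_1}\Delta w)$. The matrix $P=D^2(w-p)$ is harmonic and trace-free in $B_1$, so
\[
\sup_{B_\tau}|P-P(0)|\le C\tau\|P-H_0(w,1)\|_{L^2(B_1)}\le C\tau\big(E_0(w,1)+\|\Delta w\|_{L^2(B_1)}\big),
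\]
with $C=C(n)$. Among constant trace-free matrices, $H_0(w,\tau)$ is the closest to $D^2w=P+D^2p$ in $L^2(B_\tau)$. Comparing with $P(0)$ gives $E_0(w,\tau)\le C\tau E_0(w,1)+C\tau^{-n/2}\|\Delta w\|_{L^2(B_1)}$. Choose $\tau$ with $C\tau\le1/4$.
\end{proof}

\section{$C^{1,1}$ regularity: the Dini case}\label{sec:gen}

\textbf{Assumption A.}
\begin{itemize}
\item[(i)] $|f(x,t)-f(x,s)|\le\omega(|t-s|)$, where $\int_0^\epsilon\omega(\rho)\rho^{-1}d\rho<\infty$ for some $\epsilon>0$.
\item[(ii)] The Newtonian potentials $v_t$ of $f(\cdot,t)$ satisfy $V:=\sup_{|t|\le M}\|D^2v_t\|_{L^\infty(B_1)}<\infty$ for every $M$.
\end{itemize}
In \cite{IMN} the right-hand side of (i) carries a bounded factor depending on $x$, which we absorb into $\omega$. We take $\omega$ to be bounded and nondecreasing; see Remark \ref{rem:mod}.

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $y\in B_{1/2}$ be a Lebesgue point of $D^2u$, let $0<R\le1/4$, and set $w=u-v_{u(y)}$. For a.e.\ $|z|<R$,
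\[
|\Delta w(y+z)|=|f(y+z,u(y+z))-f(y+z,u(y))|\le\omega(L|z|).
\]
By Lemma \ref{identity} and polar coordinates,
\[
|H_y(w,r)-H_y(w,R)|\le n\int_r^R\frac{\omega(Ls)}{s}\,ds\qquad(0<r<R).
\]
At every radius, $H_y(w,\cdot)$ and $H_y(u,\cdot)$ differ by at most $V$. Letting $r\to0$ and using \eqref{leb}, we obtain
\begin{equation}\label{est}
|D^2u(y)|\le|H_y(u,R)|+2V+\|f\|_\infty+n\int_0^{L}\frac{\omega(s)}{s}\,ds .
\end{equation}
For $R=1/4$ the first term on the right is at most $L|B_{1/4}|^{-1/2}$. Thus $D^2u\in L^\infty(B_{1/2})$.
\end{proof}

\begin{rem}\label{rem:local}
The proof of \eqref{est} uses the equation only in $B_R(y)$. The potential $v_t$ enters only through averages of its Hessian, so no exceptional set depending on $t$ arises.
\end{rem}

\begin{rem}\label{rem:mod}
Monotonicity of $\omega$ is no restriction. Let $\omega_0(r)$ be the supremum of $|f(x,t)-f(x,s)|$ over $x$ and $|t-s|\le r$. This function is bounded and nondecreasing. If $0\le t-s\le r<\rho<2r$, then $|f(x,t)-f(x,s)|\le\omega(\rho)+\omega(s+\rho-t)$. Averaging in $\rho$ gives $\omega_0(r)\le\frac2r\int_0^{2r}\omega$, so $\omega_0$ satisfies the Dini condition by Fubini's theorem.
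\end{rem}

\section{$C^{1,1}$ regularity: the discontinuous case}\label{sec:disc}

We use that $D^2u=0$ a.e.\ on $\{u=0\}$, which follows from two applications of \cite[Lemma 7.7]{GT}.

\subsection{The two-phase problem}\label{sec:two}

Here $u$ solves \eqref{pro} with $f$ as in \eqref{jump}. We begin with the growth estimate \cite[Theorem 4.1]{IMN}. The functions $g_1,g_2$ are fixed, so constants may depend on $\sigma_0$ and on their moduli of continuity.

\begin{thm}\label{growth}
Let $g_1,g_2$ be continuous and satisfy \textbf{B}. There is $r_0\in(0,1/8]$, and for each $\theta>0$ a constant $C_\theta$, with the following property. If $y\in B_{5/8}$, $0<r\le r_0$, $u(y)=0$ and $|\nabla u(y)|\le\theta r$, then
\[
|H_y(u,r)|\le C_\theta,\qquad \sup_{|x|\le r}|u(y+x)-x\cdot\nabla u(y)|\le C_\theta r^2 .
\]
\end{thm}

\begin{proof}
Choose $r_0$ so that $|g_i(x,t)-g_i(y,0)|\le\sigma_0/4$ whenever $y\in B_{5/8}$, $|x-y|\le r_0$ and $|t|\le Lr_0$. Let $m=\frac12(g_1(y,0)+g_2(y,0))$. In $\overline{B_{r_0}(y)}$ we then have $F-m\ge\sigma_0/4$ where $u>0$, and $F-m\le-\sigma_0/4$ where $u<0$.

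For $s\in[r,r_0]$ and $|\xi|=1$, put $H(s)=H_y(u,s)$ and $q_s(\xi)=\xi\cdot H(s)\xi$. By Lemma \ref{taylor}, there is $b=b(\theta)$ with $|2s^{-2}u(y+s\xi)-q_s(\xi)|\le b$. So $u(y+s\xi)$ has the sign of $q_s(\xi)$ wherever $|q_s(\xi)|>b$. Since $F-m$ is bounded, it follows that for all $\xi$,
\[
q_s(\xi)\big(F(y+s\xi)-m\big)\ge\frac{\sigma_0}{4}|q_s(\xi)|-Cb .
\]
By \eqref{id}, $H$ is Lipschitz on $[r,r_0]$, and $sH'(s)=\fint_{\partial B_1}(n\,\xi\otimes\xi-I)F(y+s\xi)$ for a.e.\ $s$. As $H(s)$ is trace-free, $q_s$ has mean zero on $\partial B_1$. Therefore
\[
\frac{s}{2n}\frac{d}{ds}|H(s)|^2=\fint_{\partial B_1}q_s(\xi)\big(F(y+s\xi)-m\big)\ge c_n\sigma_0|H(s)|-Cb ,
\]
where $c_n>0$ comes from the equivalence of norms on symmetric matrices. Hence $\max\{|H|,\kappa\}$ is nondecreasing on $[r,r_0]$ for $\kappa=Cb/(c_n\sigma_0)$, and $|H(r)|\le\max\{L|B_{r_0}|^{-1/2},\kappa\}$. Lemma \ref{taylor} now gives the second bound.
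\end{proof}

The second bound also controls the spherical projection $Q_y(u,r)$ of \cite{IMN}, because that projection is orthogonal and annihilates linear functions. Next we pass from the zero set to nearby points.

\begin{lem}\label{near}
Let $g_1,g_2$ satisfy \textbf{A}. Let $y\in B_{1/2}$ be a Lebesgue point of $D^2u$ with $u(y)\ne0$, let $d=\dist(y,\{u=0\})$, and let $0<\delta\le1/16$. If $d\ge\delta$, then $|D^2u(y)|\le C_\delta$. If $d<\delta$ and $y_0$ is a zero of $u$ nearest to $y$, then
\[
|D^2u(y)|\le|H_{y_0}(u,2d)|+C .
\]
\end{lem}

\begin{proof}
Let $R=\min\{d,\delta\}$. In $B_R(y)$ we have $\Delta u=g_i(x,u)$ for a single $i$, so $|D^2u(y)|\le|H_y(u,R)|+C$ by Remark \ref{rem:local}. This settles the case $d\ge\delta$. If $d<\delta$, apply Lemma \ref{taylor} in $B_d(y)$ and in $B_{2d}(y_0)$. For $|x|\le d$, it shows that $u(y+x)+u(y-x)-2u(y)$ is within $Cd^2$ of both $x\cdot H_y(u,d)x$ and $x\cdot H_{y_0}(u,2d)x$. Hence $|H_y(u,d)-H_{y_0}(u,2d)|\le C$.
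\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{AB}}]
Let $U=B_{1/2}\setminus\overline{\Gamma^1}$ and $0<\delta\le r_0/2$. Take $y$ as in Lemma \ref{near} with $B_\delta(y)\subset U$. If $d<\delta$, then $y_0\in\Gamma\cap U$, so $\nabla u(y_0)=0$, and Theorem \ref{growth} with $\theta=1$ bounds $H_{y_0}(u,2d)$. In both cases of the lemma, $|D^2u(y)|\le C_\delta$. Thus $\nabla u$ is locally Lipschitz in $U$, and so Lipschitz on its compact subsets.
\end{proof}

\noindent
\textbf{Assumption C.} For each $M>0$ there are $\theta_0,C_3>0$ as follows. Suppose that $z\in B_{1/2}$ and that $v\in C(\overline{B_{1/2}(z)})$ solves \eqref{pro}, \eqref{jump} in $B_{1/2}(z)$, with $|v|\le M$, $v(z)=0$ and $0<|\nabla v(z)|\le\theta_0/4$. Then $|D^2v|\le C_3$ a.e.\ in the ball of radius $|\nabla v(z)|/\theta_0$ about $z$.

\begin{proof}[\textbf{Proof of Theorem \ref{ABC}}]
Since $\nabla u(0)=0$, there is $\rho_0\le r_0/2$ with $|\nabla u|\le\theta_0/4$ in $B_{2\rho_0}$. Apply Lemma \ref{near} with $\delta=\rho_0$ and $y\in B_{\rho_0}$. As $u(0)=0$, we have $d<\rho_0$ and $y_0\in B_{2\rho_0}$. If $|\nabla u(y_0)|\le2d\theta_0$, Theorem \ref{growth} gives $|H_{y_0}(u,2d)|\le C_{\theta_0}$. Otherwise \textbf{C}, applied at $z=y_0$, gives $|D^2u|\le C_3$ a.e.\ in $B_{2d}(y_0)$, so $|H_{y_0}(u,2d)|\le C_3$. Hence $D^2u\in L^\infty(B_{\rho_0})$.
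\end{proof}

In \cite{IMN}, assumption \textbf{C} is verified for H\"older coefficients by boundary Schauder theory. The following example, which is not used elsewhere, shows that \eqref{id} can replace that theory.

\medskip\noindent
\textbf{Example.} \emph{Suppose that \textbf{B} holds and that $|g_i(x,t)-g_i(x',t')|\le\omega(|x-x'|+|t-t'|)$ for a nondecreasing Dini modulus $\omega$. Then $u\in C^{1,1}(B_{1/2})$.}

\begin{proof}
The proofs of \eqref{est} and Lemma \ref{near} apply with $g_i(y,u(y))|x|^2/(2n)$ in place of $v_{u(y)}$ and $2L$ in place of $L$. So it suffices to bound $H_y(u,r)$ for $r\le r_0$ at the zeros $y\in B_{5/8}$ of $u$. Put $p=\nabla u(y)$, $\theta=L/r_0$ and $\rho=|p|/\theta\le r_0$. Theorem \ref{growth} covers $r\ge\rho$.

For $0<s<\rho$, \eqref{id} gives $|H_y(u,s)|\le C\ell(s)$, where $\ell(s)=1+\log(\rho/s)$. By Lemma \ref{taylor}, $u(y+s\xi)$ has the sign of $p\cdot\xi$ unless $|p\cdot\xi|\le Cs\ell(s)$. These exceptional $\xi\in\partial B_1$ have measure at most $Cs\ell(s)/\rho$. Let $F_0(z)$ be $g_1(y,0)$ if $p\cdot z>0$ and $g_2(y,0)$ otherwise. Since $K$ is even and has mean zero on spheres about $0$, so that it has mean zero on hemispheres, we may subtract $F_0(z)$ from $\Delta u(y+z)$ in \eqref{id}. For $r<\rho$ this yields
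\[
|H_y(u,r)-H_y(u,\rho)|\le C\int_0^\rho\Big(\omega(2Ls)+\frac{s\ell(s)}{\rho}\Big)\frac{ds}{s}\le C .\qedhere
\]
\end{proof}

\subsection{The no-sign problem}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:nosign}}]
Let $y\in B_{1/2}$ be a Lebesgue point of $D^2u$. Put $\Lambda=\{u=0\}$ and $w=u-v_{u(y)}$, where $v_t$ is the potential of $g(\cdot,t)$. Then
\[
|\Delta w(x)|\le\omega(L|x-y|)+\|g\|_\infty\chi_\Lambda(x)\ \text{ a.e.\ in }B_{1/4}(y),\qquad |D^2w|\le V\ \text{ a.e.\ on }\Lambda .
\]
With $\tau$ from Lemma \ref{excess}, set $r_k=\tau^k/4$, $\beta=\tau^{-n/2}$, and
\[
a_k=|H_y(w,r_k)|,\quad e_k=E_y(w,r_k),\quad\omega_k=\omega(Lr_k),\quad\lambda_k=\frac{|\Lambda\cap B_{r_k}(y)|}{|B_{r_k}|}.
\]
By \eqref{basic}, $a_0+e_0\le C$. The Dini condition gives $\sum_k\omega_k\le C$. With $b=C_n(1+\|g\|_\infty)$, Lemma \ref{excess} gives
\[
e_{k+1}\le\tfrac14e_k+b\big(\omega_k+\lambda_k^{1/2}\big),\qquad a_{k+1}\le a_k+\beta e_k .
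\]
In particular $\sup_ke_k\le C$. Since $|D^2w-H_y(w,r_k)|\ge a_k-V$ a.e.\ on $\Lambda$, we also have
\[
(a_k-V)\lambda_k^{1/2}\le e_k .
\]

Consider $\Phi_k=a_k+2\beta e_k$. If $a_k\ge V+4b$, then $e_{k+1}\le\frac12e_k+b\omega_k$, and so $\Phi_{k+1}\le\Phi_k+2\beta b\omega_k$. If $a_k<V+4b$, then $\Phi_{k+1}\le C':=V+4b+3\beta\sup_je_j$. By induction,
\[
a_k\le\Phi_k\le\max\{\Phi_0,C'\}+2\beta b\sum_j\omega_j\le C\qquad\text{for all }k .
\]
Thus $|H_y(u,r_k)|\le C+V$, and \eqref{leb} gives $|D^2u(y)|\le C$.
\end{proof}

\end{document}
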